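\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short proof of effective Hopf rigidity]
{A short proof of the effective bounds in E.~Hopf rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bialy's bounds on the measure of the set of
locally maximizing orbits of a convex billiard in the plane, sphere or
hyperbolic plane. All four bounds follow from one inequality for finite
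trajectories, which is obtained by turning the chords about fixed
points. No invariant Jacobi fields have to be constructed. We also
derive the companion bound for conformally flat tori directly from the
second variation, and correct its normalization.
\end{abstract}

\maketitle

\section{Introduction and the result}

In this paper we give an elementary proof of the quantitative form of
E.~Hopf rigidity found by M.~Bialy \cite{B}. His main result says that
the isoperimetric defect of a convex table forces a definite portion of
the billiard orbits not to be locally maximizing.

Let $\Sigma$ be the plane, the hemisphere or the hyperbolic plane, of
curvature $\kappa=0,1,-1$ respectively. Let $\gamma\subset\Sigma$ be a
simple closed strictly convex $C^2$ curve with arclength parameter $x$,
geodesic curvature $k\geq0$, length $P$ and enclosed area $A$. The
billiard map $T$ acts on the cylinder $\Omega$ of pairs $(x,\varphi)$,
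where $\varphi\in(0,\pi)$ is the angle between $\gamma$ and the outgoing
chord. It preserves the measure $d\mu=\sin\varphi\,dx\,d\varphi$, of total
mass $2P$. The length of the outgoing chord is denoted by $L(x,\varphi)$.

\begin{definition}
A billiard orbit is an \emph{$m$-orbit} if each of its finite segments,
with the two ends fixed and the other vertices free to move on $\gamma$,
has negative definite second variation of length. An orbit of a geodesic
flow is an \emph{$m$-orbit} if the geodesic is free of conjugate points.
\end{definition}

The $m$-orbits form an invariant Borel set $\mathcal M\subseteq\Omega$. Put
$$\Delta=\Omega\setminus\mathcal M,\qquad \delta=\mu(\Delta)/\mu(\Omega).$$

\begin{theorem}[Bialy \cite{B}]\label{t1}
1. If $\Sigma=\mathbf R^2$, then
\begin{equation}\label{e1}
\delta\geq\frac{\pi(P^2-4\pi A)}{4P(P+\sqrt{4\pi A})}
\geq\frac{\pi(P^2-4\pi A)}{8P^2}
\end{equation}
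and
\begin{equation}\label{e2}
\delta\geq\frac{(P^2-4\pi A)k_{\min}}{8P}.
\end{equation}

2. If $\Sigma$ is the hemisphere, then
\begin{equation}\label{e3}
\delta\geq\frac{\pi}{2\arctan(1/k_{\min})}\,
\frac{P^2+A^2-4\pi A}{P\bigl(2\pi+\sqrt{P^2+(2\pi-A)^2}\bigr)}.
\end{equation}

3. If $\Sigma=\mathbf H^2$ and $k_{\min}>1$, then
\begin{equation}\label{e4}
\delta\geq\frac{\pi}{2\arctanh(1/k_{\min})}\,
\frac{P^2-A^2-4\pi A}{P\bigl(2\pi+\sqrt{(2\pi+A)^2-P^2}\bigr)}.
\end{equation}
\end{theorem}

The proof occupies Sections 2 and 3. The only global facts it uses are
the formulas of Santal\'o and Gauss--Bonnet (see \cite{S}):
$$\int_\Omega L\,d\mu=2\pi A,\qquad \int_0^Pk\,dx=2\pi-\kappa A.$$

\begin{remark}
The proof in \cite{B} rests on a positive Jacobi field along each
$m$-orbit, constructed in \cite{B1} by Hopf's limiting procedure. This
field yields two measurable functions on $\mathcal M$. The first satisfies
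a discrete Riccati inequality and gives \eqref{e1}. The second satisfies
the mirror equation, as in Wojtkowski \cite{W} and Bialy \cite{B2}, and
gives \eqref{e2}--\eqref{e4} by a separate computation in each geometry.
The later planar bound of Bialy and Tsodikovich \cite{BT} depends on the
same limiting construction. Here the field, both functions and their
equations are replaced by one explicit variation of a finite polygon
(Proposition \ref{key}). We have not found this argument in the
literature.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The integral inequality \eqref{int}
below, and the plan of combining it with the Santal\'o and Gauss--Bonnet
formulas, come from \cite{W,B2,B}. So does the elementary mean inequality
\eqref{mean}. The comparison of billiard chords with chords of osculating
circles is familiar from the hyperbolicity criteria of \cite{W1,GSG}.
\end{remark}

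We turn to geodesic flows. Let $g=fg_0$ be a non-flat metric on
$\mathbf T^n=\mathbf R^n/\Gamma$, $n\geq2$, where $g_0$ is Euclidean and
$f>0$ is smooth. Now $\Omega$ is the unit tangent bundle and $\mu$ is the
Liouville measure. Its total mass is $\omega_{n-1}\Vol(\mathbf T^n,g)$,
where $\omega_{n-1}$ is the volume of $\mathbf S^{n-1}$. The symbols
$\nabla$, $|\cdot|$ and $dx$ refer to $g_0$.

\begin{theorem}[Bialy \cite{B}, normalization corrected]\label{t2}
For a smooth function $\psi:\mathbf R_+\to\mathbf R_+$ put
$$\Psi(f)=f^{\frac n2-1}\psi'(f)\Bigl(\frac4f-\frac{\psi'(f)}{\psi(f)}\Bigr)
+(n-2)f^{\frac n2-3}\psi(f).$$
Then
\begin{equation}\label{e5}
\delta\geq\frac{(n-1)\int_{\mathbf T^n}\Psi(f)|\nabla f|^2dx}
{4n\|\Ric\|_{C^0}\|\psi(f)\|_{C^0}\Vol(\mathbf T^n,g)}.
\end{equation}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{B} the right side of \eqref{e5} has an
extra factor $\omega_{n-1}$. We do not prove that form, because it is
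false (Example \ref{ex}). The factor arises where $\mu(\Delta)$ is
replaced by $\delta\Vol(\mathbf T^n,g)$ instead of
$\omega_{n-1}\delta\Vol(\mathbf T^n,g)$. With this step corrected, the
argument of \cite{B} gives exactly \eqref{e5}.
\end{remark}

Theorem \ref{t2} is proved in Section 4 without the Riccati equation, by
averaging the index form over $\mathcal M$. Averaging the index form is an
idea of Berger and Green (see \cite{G}). The test fields we need were used,
on the whole unit tangent bundle, by Ge and Zhang \cite{GZ}.

\section{Estimate for a finite billiard trajectory}

Let $Y(t)=t,\ \sin t,\ \sinh t$ for $\kappa=0,1,-1$. The decreasing
function $c=Y'/Y$ gives the curvature $c(r)$ of a circle of radius $r$.
Define $\ell=\ell(x,\varphi)$ by
$$c(\ell/2)=\frac{k(x)}{\sin\varphi}.$$
By right triangle trigonometry, $\ell$ is the length of the chord of the
osculating circle at $x$ which makes the angle $\varphi$ with $\gamma$.
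On the sphere $0<\ell\leq\pi$. If there is no solution ($k=0$ in
$\mathbf R^2$, or $k\leq\sin\varphi$ in $\mathbf H^2$), put $\ell=\infty$.
In every case $c(m)\geq k/\sin\varphi$ for $0<m\leq\ell/2$.

We begin with a single reflection. Let $d$ be the distance on $\Sigma$.

\begin{lemma}\label{one}
Let $p$ and $q$ lie on the incoming and outgoing chords at $(x,\varphi)$,
at distances $a,b>0$ from $\gamma(x)$, with $a+b\leq\ell(x,\varphi)$. Then
$F(y)=d(p,\gamma(y))+d(\gamma(y),q)$ satisfies $F'(x)=0$ and $F''(x)\geq0$.
\end{lemma}

\begin{proof}
The equality $F'(x)=0$ is the law of reflection. At $\gamma(x)$ the
Hessian of $d(p,\cdot)$ has eigenvalue $0$ along the chord and $c(a)$
across it, and similarly for $q$. The acceleration of $\gamma$ is $k$
times the inner normal. Hence
$$F''(x)=\bigl(c(a)+c(b)\bigr)\sin^2\varphi-2k\sin\varphi.$$
Put $m=(a+b)/2\leq\ell/2$. Then $Y'(m)\geq0$, and
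$0<Y(a)Y(b)=Y(m)^2-Y(\frac{a-b}2)^2\leq Y(m)^2$. Therefore
\begin{equation}\label{mean}
c(a)+c(b)=\frac{2Y(m)Y'(m)}{Y(a)Y(b)}\geq2c(m)\geq\frac{2k}{\sin\varphi},
\end{equation}
and so $F''(x)\geq0$.
\end{proof}

Along an orbit $(x_j,\varphi_j)$ write $L_j=L(x_j,\varphi_j)$ and
$\ell_j=\ell(x_j,\varphi_j)$.

\begin{proposition}\label{key}
If a billiard segment $x_0,\dots,x_{N+1}$ has negative definite second
variation, then
$$\ell_1+\dots+\ell_N<L_0+\dots+L_N.$$
\end{proposition}

\begin{proof}
We use induction on $N$. The case $N=0$ says $0<L_0$, and the hypothesis
passes to subsegments. Run through the trajectory with unit speed, so
that $x_j$ is reached at time $s_j=L_0+\dots+L_{j-1}$. Put
$t_j=\ell_1+\dots+\ell_j$ and suppose, to the contrary, that
$t_N\geq s_{N+1}$.

For $0<j<N$ the induction hypothesis, applied to $x_0,\dots,x_{j+1}$ and
to $x_j,\dots,x_{N+1}$, gives
$$t_j<s_{j+1},\qquad t_N-t_j<s_{N+1}-s_j.$$
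Thus $s_j<t_j<s_{j+1}$: the point $p_j$ reached at time $t_j$ lies
strictly inside the chord $x_jx_{j+1}$. Put also $p_0=\gamma(x_0)$ and
$p_N=\gamma(x_{N+1})$. For $1\leq j\leq N$ the part of the trajectory from
$p_{j-1}$ to $p_j$ has one reflection, at $x_j$, and has length at most
$\ell_j$. So Lemma \ref{one} applies to
$$F_j(y)=d(p_{j-1},\gamma(y))+d(\gamma(y),p_j).$$

Now turn the chords about the points $p_j$. That is, let
$y_1=x_1+\varepsilon$, and for $0<j<N$ let $y_{j+1}$ be the other end of
the chord from $y_j$ through $p_j$. Chords are transversal to $\gamma$,
so $y_j(\varepsilon)$ is $C^2$ near $0$, and $y_j(0)=x_j$. The polygon
$x_0,y_1,\dots,y_N,x_{N+1}$ passes through all the $p_j$, so its length is
exactly $\sum_jF_j(y_j(\varepsilon))$. Hence the second variation on the
vector $\xi_j=y_j'(0)$ equals
$$\sum_{j=1}^NF_j''(x_j)\,\xi_j^2\geq0.$$
Since $\xi_1=1$, this contradicts negative definiteness.
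\end{proof}

\section{Billiards in the plane, the Sphere and the Hyperbolic plane}

Integrate Proposition \ref{key} over $(x_0,\varphi_0)\in\mathcal M$. By
invariance,
$N\int_{\mathcal M}\ell\,d\mu\leq(N+1)\int_{\mathcal M}L\,d\mu$ for every
$N$. Santal\'o's formula then gives
\begin{equation}\label{int}
\int_{\mathcal M}\ell\,d\mu\leq2\pi A.
\end{equation}

\begin{proof}[Proof of \eqref{e1}]
In the plane $\ell=2\sin\varphi/k$ and
$\int_\Omega k\sin\varphi\,d\mu=\pi^2$. By Cauchy--Schwarz and \eqref{int},
$$\frac{\pi P}2-2P\delta\leq\int_{\mathcal M}\sin\varphi\,d\mu\leq
\Bigl(\int_{\mathcal M}\frac\ell2\,d\mu
\int_\Omega k\sin\varphi\,d\mu\Bigr)^{1/2}\leq\pi\sqrt{\pi A}.$$
With $\sigma=\sqrt{4\pi A}/P$ we get
$\delta\geq\frac\pi4(1-\sigma)\geq\frac\pi8(1-\sigma^2)$, which is
\eqref{e1}.
\end{proof}

\begin{proof}[Proof of \eqref{e2}, \eqref{e3} and \eqref{e4}]
In the plane we may assume $k_{\min}>0$, since otherwise \eqref{e2} is
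trivial. Define $R$ by $c(R)=k_{\min}$, and put
$$G=2\pi-\kappa A,\qquad D=P^2-4\pi A+\kappa A^2,$$
$$W=\sqrt{G^2+\kappa P^2}=\sqrt{4\pi^2+\kappa D}.$$
The mean value of $k$ is $G/P$; in particular $G>P$ in the hyperbolic
case. Each of the three inequalities reads
\begin{equation}\label{all}
4PR\,\delta\geq\frac{2\pi D}{2\pi+W}.
\end{equation}

For a disc of radius $r$ the ratio of area to perimeter is $r/2$,
$\tan(r/2)$ or $\tanh(r/2)$. In terms of $k=c(r)$ this ratio is
$$h(k)=\frac1{k+\sqrt{k^2+\kappa}},\qquad\text{and}\qquad
h''(k)=(k^2+\kappa)^{-3/2}>0.$$
Santal\'o's formula for the osculating disc therefore says
\begin{equation}\label{disc}
\int_0^\pi\ell\sin\varphi\,d\varphi=2\pi h(k).
\end{equation}
Using in turn $\ell\leq2R$, then \eqref{int} and \eqref{disc}, and then
Jensen's inequality, we obtain
$$4PR\,\delta\geq\int_\Delta\ell\,d\mu\geq2\pi\int_0^Ph(k)\,dx-2\pi A
\geq2\pi\Bigl(\frac{P^2}{G+W}-A\Bigr).$$
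Finally, $\frac{P^2}{G+W}-A=\frac D{2\pi+W}$. Indeed, for $\kappa=0$ we
have $G=W=2\pi$, and for $\kappa=\pm1$ both sides equal
$(W-2\pi)/\kappa$. This gives \eqref{all} and completes the proof of
Theorem \ref{t1}.
\end{proof}

\begin{remark}
Remark 3 of \cite{B} raises the question of removing the assumption
$k_{\min}>1$ in $\mathbf H^2$. Inequality \eqref{int} does not need it and
yields the following substitute for \eqref{e4}. Let $r$ and
$P_0=2\pi\sinh r$ be the radius and perimeter of a disc of area $A$. Then
for every strictly convex $\gamma\subset\mathbf H^2$
$$\delta\geq\frac{P_0(P-P_0)}{2P(2r+\sinh2r)}.$$
To see this, note that $\ell$ is a convex function of $k$ with values in
$(0,\infty]$, so it is at least its linearization at $k_0=\coth r$,
$$\lambda=2\arctanh\frac{\sin\varphi}{k_0}
+\frac{2(k_0-k)\sin\varphi}{k_0^2-\sin^2\varphi}.$$
Since $k\geq0$, we have $\lambda\leq2r+\sinh2r$. By \eqref{disc} and its
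derivative in $k$,
$$\int_\Omega\lambda\,d\mu=2\pi\bigl(Ph(k_0)+h'(k_0)(G-k_0P)\bigr)
=PP_0-A(2\pi+A).$$
Subtracting $\int_{\mathcal M}\lambda\,d\mu\leq2\pi A$ and using
$P_0^2=A^2+4\pi A$ gives $\int_\Delta\lambda\,d\mu\geq P_0(P-P_0)$, and the
bound follows.
\end{remark}

\section{Proof of the estimate for geodesic flows in $n\geq2$}

Put $u=\sqrt{\psi(f)}$. On $\Omega$ write $\dot u=du(v)$ and
$\Ric=\Ric(v,v)$. Along a geodesic without conjugate points the index
form is non-negative on fields vanishing at the ends. Apply it on
$[0,\pi/\varepsilon]$ to the fields $u\sin(\varepsilon t)E_i$, where
$E_1,\dots,E_{n-1}$ is a parallel orthonormal frame normal to the
geodesic, and sum over $i$:
$$\int_0^{\pi/\varepsilon}\Bigl((n-1)
(\dot u\sin\varepsilon t+\varepsilon u\cos\varepsilon t)^2
-u^2\Ric\,\sin^2\varepsilon t\Bigr)dt\geq0.$$
Integrate over the initial vector in $\mathcal M$. By invariance, the
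integrals of $\dot u^2$, $u\dot u$, $u^2$ and $u^2\Ric$ do not depend on
$t$. The mixed term drops out, and for $Q=u^2\Ric-(n-1)\dot u^2$ we get
$\int_{\mathcal M}Q\,d\mu\leq(n-1)\varepsilon^2\int_{\mathcal M}u^2d\mu$.
Since $\varepsilon>0$ is arbitrary, $\int_{\mathcal M}Q\,d\mu\leq0$. Hence
$$\int_\Omega Q\,d\mu\leq\int_\Delta Q\,d\mu
\leq\|\Ric\|_{C^0}\|\psi(f)\|_{C^0}\,\delta\,\mu(\Omega).$$
The averages of $\Ric$ and $\dot u^2$ over a unit tangent sphere are
$\Scal/n$ and $|du|_g^2/n$, so
\begin{multline}\label{scal}
\int_{\mathbf T^n}\bigl(u^2\Scal-(n-1)|du|_g^2\bigr)f^{\frac n2}dx\\
\leq n\,\delta\,\|\Ric\|_{C^0}\|\psi(f)\|_{C^0}\Vol(\mathbf T^n,g).
\end{multline}
For $g=fg_0$ we have
$$\Scal=-\frac{n-1}f\Bigl(\operatorname{div}\frac{\nabla f}f
+\frac{n-2}4\,\frac{|\nabla f|^2}{f^2}\Bigr),\qquad
|du|_g^2=\frac{(\psi')^2}{4\psi f}|\nabla f|^2.$$
After one integration by parts, the left side of \eqref{scal} becomes
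$$(n-1)\int_{\mathbf T^n}\Bigl(\psi'f^{\frac n2-2}
+\frac{n-2}4\psi f^{\frac n2-3}
-\frac{(\psi')^2}{4\psi}f^{\frac n2-1}\Bigr)|\nabla f|^2dx.$$
The expression in brackets is $\Psi(f)/4$. This proves Theorem \ref{t2}.
\qed

\begin{example}\label{ex}
The right side of \eqref{e5} cannot be multiplied by $\omega_{n-1}$. Take
$n=2$ and $g=ds^2+e^{\cos s}d\theta^2$, with $s,\theta$ modulo $2\pi$. In
the coordinates given by $dx_1=e^{-\frac12\cos s}ds$, $x_2=\theta$, we have
$g=fg_0$ with $f=e^{\cos s}$. The Gaussian curvature is
$\frac14(1+\cos s)^2-\frac12$, so $\|\Ric\|_{C^0}=\frac12$. Choose
$\psi(f)=f$, so that $\Psi(f)=3/f$. Then $\omega_1=2\pi$ times the right
side of \eqref{e5} equals
$$\frac{3\pi}{2e}\cdot
\frac{\langle e^{\frac32\cos s}\sin^2s\rangle}
{\langle e^{\frac12\cos s}\rangle},$$
where $\langle\cdot\rangle$ is the mean over $s$. The symmetry
$s\mapsto s+\pi$ lets us replace $\exp$ by $\cosh$ in both means. The upper
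mean is thus at least
$\langle(1+\frac98\cos^2s)\sin^2s\rangle=\frac{41}{64}$, and the lower one
is at most $\frac12(1+\cosh\frac12)<1.07$. The whole expression exceeds
$1.03$, whereas $\delta\leq1$.
\end{example}

\end{document}
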